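# The gauge integral and the Perron integral: dimension and reverse mathematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** On an interval, the gauge integral coincides with Perron's integral. We determine in which dimensions this remains true, and which axioms it needs. Perron's integral is taken in its classical form, with additive major and minor functions. We show that:

1. in the plane the two integrals coincide, even if major and minor functions must be continuous;
2. in every dimension $d\ge3$, some gauge integrable function has no major function at all;
3. in dimensions 1 and 2, the statement that every gauge integrable function is Perron integrable is equivalent to $\mathsf{ATR}_0$ over $\mathsf{ACA}_0$.

## 1 Introduction

Lebesgue's integral cannot integrate every derivative. Denjoy repaired this in 1912 by a transfinite construction. Two years later, Perron [Per14] proposed trapping the primitive between *major* and *minor* functions, and Hake, Alexandrov and Looman showed that the two methods agree. In 1957, Kurzweil [Kur57] recovered the same integral from Riemann sums, by letting the mesh vary from point to point. This is the *gauge integral*, developed at length by Henstock [Hen63]. The agreement of these definitions is the central theorem of the subject; see [Gor94].

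Both Perron's definition and Kurzweil's make sense in several variables. In the classical version of Perron's [Bau15; Sak37, Ch. VI], a major function is an *additive* function of boxes, or equivalently the mixed difference of a function of a point. Every Perron integrable function is then gauge integrable. The converse theorems known to us allow major functions which are merely *superadditive* [Ost86, BDS96]. This is a natural concession, since a supremum of Riemann sums over partitions of a box is superadditive. We know of no earlier result deciding whether the concession is necessary, in any dimension above one.

The gauge integral has also been studied by logicians. It rests on Cousin's lemma, whose third-order form was shown to be very hard to prove by Normann and Sanders [NS19]. Barrett [Bar20] began its study in second-order arithmetic, and showed that Cousin's lemma for Baire 2 gauges implies $\mathsf{ATR}_0$. Barrett, Downey and Greenberg [BDG22] proved the converse, using additional induction. Barrett ends by asking for the strength of the equivalences between the definitions of the integral.

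In this paper, we settle both matters for Perron's definition. Let $\mathsf{GP}_d$ be the statement that every gauge integrable function on $[0,1]^d$ is Perron integrable, with the same integral. Our results are:

1. $\mathsf{GP}_2$ holds, with continuous major and minor functions (Theorem 3.5);
2. $\mathsf{GP}_d$ fails for every $d\ge3$ (Theorem 4.2);
3. over $\mathsf{ACA}_0$, both $\mathsf{GP}_1$ and $\mathsf{GP}_2$ are equivalent to $\mathsf{ATR}_0$ (Theorems 5.4 and 5.5).

The dimension enters through linear programming duality. Gauge integrability controls sums over *non-overlapping* boxes, whereas an additive major function controls sums over *fractional* packings, in which boxes may overlap with weights. In the plane, the two kinds of packing differ by at most a constant factor. This is a recent theorem of Gajjala, Raman and Ray [GRR26], extending work of Zerbib [Zer26], and we use it without proof.

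In higher dimensions, Tomon [Tom23] showed that the ratio is unbounded, and our counterexample starts from his random construction. His theorem alone is not enough. An additive function cannot be concentrated on a prescribed family of boxes, so many unintended boxes must also be controlled.

### Notational conventions

- $Q=[0,1]^d$. A *box* is a product of $d$ nondegenerate compact intervals. Boxes lie in $Q$, and $|I|$ is the volume of $I$.
- Boxes *overlap* if their interiors meet. Distances and diameters use the maximum norm.
- Measures are finite, nonnegative Borel measures on $Q$, and $\|\mu\|=\mu(Q)$.
- A function $F$ of boxes is *additive* if $F(I)=\sum F(I_j)$ whenever $I$ is a finite non-overlapping union of the $I_j$. It is *continuous* if $F(I)\to0$ uniformly as $|I|\to0$.
- For $G\colon Q\to\mathbb R$, we write $\Delta G(I)$ for the alternating sum of $G$ over the corners of $I$, the upper corner having sign $+$. This is additive, and every additive function has this form.

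## 2 Integration and Cousin's lemma

### 2.1 Gauge integration

**Definition 2.1.** A *gauge* is a function $\delta\colon Q\to\mathbb R^+$. A *tagged box* is a pair $(x,I)$ with $x\in I$, and it is *$\delta$-fine* if $\operatorname{diam}I<\delta(x)$. A *packing* is a finite family of non-overlapping tagged boxes. It is a *partition* of its union.

Cousin's lemma says that every box has a $\delta$-fine partition, for every gauge $\delta$.

**Definition 2.2.** A function $f\colon Q\to\mathbb R$ has *gauge integral* $a$ if for each $\varepsilon>0$ there is a gauge $\delta$ such that $\big|\sum f(x_j)|I_j|-a\big|\le\varepsilon$ for every $\delta$-fine partition of $Q$. We call $\delta$ a *gauge for $\varepsilon$*.

The next lemma is standard [Lee11]. We recall the proof because we will need to formalise it.

**Lemma 2.3 (Saks–Henstock).** Let $f$ be gauge integrable. Then $f$ is gauge integrable over every box, and these integrals form an additive function $F$. Put $\operatorname{err}(x,I)=\big|F(I)-f(x)|I|\big|$, and let $\delta$ be a gauge for $\varepsilon$.

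1. Every $\delta$-fine packing has $\sum\operatorname{err}(x_j,I_j)\le2\varepsilon$.
2. If $g$ is the step function equal to $f(x_j)$ on each box $I_j$ of a $\delta$-fine partition of $Q$, then $|F(J)-\int_Jg|\le2^{d+1}\varepsilon$ for every box $J$. In particular, $F$ is continuous.

*Proof.* Two $\delta$-fine partitions of a box can be completed to partitions of $Q$ by the same tagged boxes, so their Riemann sums differ by at most $2\varepsilon$. Hence $F$ exists. Joining partitions shows that it is additive.

Now complete a packing, using partitions whose sums are arbitrarily close to the integrals over the remaining boxes. This gives $\big|\sum(F(I_j)-f(x_j)|I_j|)\big|\le\varepsilon$. Applying this separately to the positive and the negative terms gives (1).

For (2), each $J\cap I_j$ is, up to boundaries, a signed sum of at most $2^d$ boxes inside $I_j$ with a corner at $x_j$. Choose the one with the largest error for each $j$, and apply (1). ∎

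### 2.2 Perron integration

**Definition 2.4** [Sak37]. An additive function $M$ is a *major function* of $f$ if, for all $x\in Q$,
$$\liminf_{I\ni x,\ \operatorname{diam}I\to0}\frac{M(I)}{|I|}\ \ge\ f(x).$$
An additive function $m$ is a *minor function* of $f$ if $-m$ is a major function of $-f$. We say $f$ has *Perron integral* $a$ if $\inf_MM(Q)=\sup_mm(Q)=a$.

Given $M$, $m$ and $\varepsilon>0$, there is a gauge such that every fine $(x,I)$ satisfies
$$m(I)-\varepsilon|I|\ \le\ f(x)|I|\ \le\ M(I)+\varepsilon|I|.$$
Summing over partitions gives two consequences. First, a Perron integrable function is gauge integrable, with the same integral. Second, if $f$ is gauge integrable then $m\le F\le M$ on all boxes.

## 3 $\mathsf{GP}_2$ holds

Throughout this section, $f$ is gauge integrable and $F$ is as in Lemma 2.3. We will find a measure $\kappa$ of small mass which bounds the error on every fine tagged box. Then $F\pm\kappa$ will be the required major and minor functions.

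### 3.1 Bounding the error by a measure

**Theorem 3.1** [GRR26]. There is an absolute constant $\Gamma$ with the following property. Let finitely many closed axis-parallel rectangles $R$ be given, with weights $w_R\ge0$. Suppose that $z_R\ge0$ and $\sum_{R\ni x}z_R\le1$ for every point $x$. Then some pairwise disjoint subfamily has total weight at least $\Gamma^{-1}\sum z_Rw_R$.

By linear programming duality, this says the following. If every pairwise disjoint subfamily has weight at most $b$, then there is a finitely supported measure $\mu$ with $\|\mu\|\le\Gamma b$ and $\mu(R)\ge w_R$ for all $R$. The same follows for intervals $I$, by considering $I\times[0,1]$.

**Lemma 3.2.** Let $d\le2$, and let $\delta$ be a gauge for $\varepsilon$. There is a measure $\mu$ such that $\|\mu\|\le2\Gamma\varepsilon$ and $\operatorname{err}(x,I)\le\mu(I)$ for all $\delta$-fine $(x,I)$.

*Proof.* Any finitely many of these inequalities can be satisfied, by Lemma 2.3(1) and Theorem 3.1. The measures of mass at most $2\Gamma\varepsilon$ form a weak\* compact set. Each inequality defines a closed subset of it, because $I$ is closed. ∎

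### 3.2 Continuous major functions

Now let $d=2$. By a *line* we mean a horizontal or vertical one. Call a measure *diffuse* if every line is null. A diffuse measure is additive and continuous as a function of boxes.

The measure in Lemma 3.2 need not be diffuse, so we will spread out its mass on lines. This loses control only of boxes lying very close to a line, and we deal with these first.

Call a function $w$ of boxes *admissible* if, for some $N$, we have $0\le w(I)\le|F(I)|+N|I|$ for all $I$. We write $w\le\mu$ if $w(I)\le\mu(I)$ for all boxes $I$.

**Lemma 3.3.** Let $w\le\mu$ be admissible, let $L$ be a line, and let $\gamma>0$. There are $\eta>0$ and a measure $\nu$ with $\|\nu\|\le\gamma$, such that $w(I)\le\nu(I)$ for every box $I$ contained in the strip $S_\eta=\{x\in Q:\operatorname{dist}(x,L)\le\eta\}$.

*Proof.* By Lemma 3.2, some measure $\mu'$ of mass at most $\gamma/4$ bounds the error on all fine tagged boxes, for some gauge. Let $Z_j$ be the set of $z\in L\cap Q$ such that
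$$|F(I)|\le\mu'(I)+j|I|\qquad\text{whenever } z\in I\text{ and }\operatorname{diam}I<1/j.$$
These sets increase to $L\cap Q$. They are also closed. Indeed, if $I$ contains a limit of points of $Z_j$, then the inequality holds for every slight enlargement of $I$ within $Q$. It passes to $I$ because $F$ is continuous and $I$ is closed.

Fix $j$ with $\mu(L\setminus Z_j)<\gamma/4$. Let $Y\subseteq L\cap Q$ be a finite set meeting every subsegment of length $1/j$. Let $\theta(\eta)$ be the supremum of $w$ over the boxes in $S_\eta$. This tends to $0$ with $\eta$, by continuity of $F$. Writing $\lambda$ for Lebesgue measure and $\#_Y$ for counting measure on $Y$, put
$$\nu=\mu|_{S_\eta\setminus Z_j}+\mu'+(j+N)\lambda|_{S_\eta}+\theta(\eta)\,\#_Y .$$
Take $\eta$ so small that $\|\nu\|\le\gamma$ and $2\eta<1/j$.

Let $I\subseteq S_\eta$. If $I$ misses $Z_j$, the first term bounds $w(I)$. If $I$ meets $Z_j$ and has diameter less than $1/j$, the two middle terms do. Otherwise, $I$ contains a subsegment of $L$ of length $1/j$, and the last term does. ∎

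**Lemma 3.4.** If $w\le\mu$ is admissible, then $w\le\kappa$ for some diffuse $\kappa$ with $\|\kappa\|\le8\|\mu\|$.

*Proof.* We will find a diffuse $\kappa_0$ and a measure $\nu$ such that
$$w\le\kappa_0+\nu,\qquad\|\kappa_0\|\le4\|\mu\|,\qquad\|\nu\|\le\|\mu\|/2.$$
This suffices: we can repeat the step with the admissible function $\max(w-\kappa_0,0)\le\nu$, and sum the diffuse measures obtained.

Only countably many lines have positive $\mu$-measure. If there are none, we are done. Otherwise, choose $L_1,\dots,L_r$ among them so that the union $H$ of the others has $\mu(H)\le\|\mu\|/4$. Apply Lemma 3.3 to each $L_i$ with $\gamma=\|\mu\|/4r$, obtaining measures $\nu_i$ and a common $\eta$. Put $\nu=\mu|_H+\sum\nu_i$.

For $y\in Q\setminus H$, let $\kappa_y$ be the product of the following two measures on $[0,1]$. If the line $\{x:x_i=y_i\}$ is among $L_1,\dots,L_r$, the $i$th factor has density $1/\eta$ on $[y_i-\eta,y_i+\eta]\cap[0,1]$. Otherwise, it is the unit mass at $y_i$. Put
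$$\kappa_0=\int_{Q\setminus H}\kappa_y\,d\mu(y).$$
Then $\|\kappa_0\|\le4\|\mu\|$. A line $L$ has positive $\kappa_y$-measure only if $y\in L$ and $L$ is none of the $L_i$. For such a line $\mu(L\setminus H)=0$, so $\kappa_0$ is diffuse.

If $I$ lies in the $\eta$-strip about some $L_i$, then $w(I)\le\nu_i(I)$. If not, then $\kappa_y(I)\ge1$ for every $y\in I\setminus H$, and so $w(I)\le\mu(I)\le\kappa_0(I)+\mu(I\cap H)$. ∎

**Theorem 3.5.** Every gauge integrable function on $[0,1]^2$ is Perron integrable, with the same integral. The major and minor functions can be taken to be continuous.

*Proof.* Fix $\varepsilon>0$. For $N\ge1$, let $\delta_N$ be a gauge for $2^{-N}\varepsilon$. Let $w_N(I)$ be the supremum of $\operatorname{err}(x,I)$ over those $x$ with $|f(x)|\le N$ for which $(x,I)$ is $\delta_N$-fine. If there are none, let $w_N(I)=0$.

Each $w_N$ is admissible. By Lemmas 3.2 and 3.4, $w_N\le\kappa_N$ for a diffuse $\kappa_N$ of mass at most $16\Gamma2^{-N}\varepsilon$. Put $\kappa=\sum\kappa_N$.

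Given $x$, take $N\ge|f(x)|$. Every $\delta_N$-fine $(x,I)$ satisfies
$$F(I)-\kappa(I)\le f(x)|I|\le F(I)+\kappa(I).$$
So $F+\kappa$ is a continuous major function, and $F-\kappa$ is a continuous minor function. Their values on $Q$ are within $16\Gamma\varepsilon$ of $F(Q)$. ∎

## 4 $\mathsf{GP}_d$ fails for $d\ge3$

Fix $d\ge3$. Our primitive will be $\Delta G$, where $G$ is a sum of narrow bumps accumulating on a Cantor set $E$. A box with one corner in $E$ carries an error exactly when its opposite corner lies in a bump. So we need an arrangement in which few of these boxes can be non-overlapping, although many can be packed fractionally.

### 4.1 A finite configuration

Let $P,K\subseteq Q$ be finite sets such that no point of $P$ shares a coordinate with a point of $K$. A *link* is a box with one corner in $P$ and the opposite corner in $K$. Let $\alpha(P,K)$ be the largest size of a non-overlapping family of links.

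**Proposition 4.1.** For every $R\ge1$, there are such nonempty sets $P,K$ with $|K|\ge2$, a number $D>0$, and a family $\mathcal L$ of links, such that:

1. every member of $\mathcal L$ has its upper corner in $P$;
2. no point lies in more than $D$ members of $\mathcal L$;
3. $|\mathcal L|/D\ge R\,\alpha(P,K)$.

Following Tomon [Tom23], we select at random among $s$-adic boxes of equal volume. We bound the non-overlapping subfamilies by the container method of Kleitman and Winston [KW82], as he does. The additional point is to bound $\alpha(P,K)$, which counts every link and not just the members of $\mathcal L$.

*Proof.* Put $c=2^d$ and $\rho=1/(28c^3R)$, and let $k$ be large. A *shape* is a tuple $t\in\mathbb N^d$ with sum $k$. The number $N$ of shapes satisfies $k^2/2\le N\le(k+1)^d$. The lower bound is our only use of $d\ge3$. Put $s=2N^3+1$ and $n=s^k$.

The *$t$-grid* consists of the points of $Q$ whose $i$th coordinate is a multiple of $s^{-t_i}$, for each $i$. It divides $Q$ into $n$ *cells of shape $t$*, each of volume $1/n$. Cells of different shapes intersect in volume at most $1/(ns)$, since $\sum_i\max(t_i,t_i')\ge k+1$.

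Bisecting all sides divides a cell into $c$ *orthants*. Let $V$ be the set of all $cNn$ orthants. We view $V$ as a graph, in which two orthants are adjacent if they overlap.

**Claim 4.1.1.** There is a family of $\exp(o(n))$ subsets of $V$, called *containers*, each of size at most $3cn$, such that every independent set lies in a container.

*Proof of Claim 4.1.1.* Suppose $U\subseteq V$ has more than $2cn$ members, and let $g$ be the sum of their indicator functions. Then $a=\int g=|U|/(cn)$ exceeds $2$. By Cauchy–Schwarz, $\int g(g-1)\ge a(a-1)\ge a$. Each ordered adjacent pair contributes at most $1/(ns)$ to this integral. So the graph induced on $U$ has average degree at least $s/c$.

Fix an ordering of $V$. Given an independent set $X$, begin with $U=V$ and $S=\varnothing$. While $|U|>2cn$, take the first vertex $v$ of maximum degree in the graph on $U$, and delete it from $U$. If $v\in X$, also add $v$ to $S$ and delete its neighbours from $U$.

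At the end, $X\subseteq S\cup U$. Each addition to $S$ deleted at least $s/c$ vertices, so $|S|\le r:=c^2Nn/s$, which is at most $n$ for large $k$. Running the procedure on $S$ in place of $X$ gives the same result, so $S$ determines $U$. Hence the number of sets $S\cup U$ is at most
$$(e|V|/r)^r=(es/c)^r=\exp(o(n)).\qquad∎$$

Now select each cell independently with probability $\rho$. By Chernoff's bound, among any $z$ or fewer given cells, more than $2\rho z$ are selected with probability at most $\exp(-\rho z/3)$. Therefore the following all hold with probability tending to $1$ as $k\to\infty$.

- (a) At least $\rho Nn/2$ cells are selected. This is the law of large numbers.
- (b) Each of the $s^{dk}$ grid cubes of side $s^{-k}$ lies in at most $2\rho N$ selected cells. Indeed, each lies in exactly $N$ cells, and $dk\log s=O(k\log k)=o(N)$.
- (c) For each container, at most $6c\rho n$ selected cells have an orthant in that container. This follows from Claim 4.1.1 and a union bound.

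Fix such a selection. Let $P$ be the set of centres of selected cells, and let $K$ be the union of all the $t$-grids. As $s$ is odd, no point of $P$ shares a coordinate with a point of $K$.

Let $\mathcal L$ consist of the lowest orthant of each selected cell. A point lies in at most $c$ of the small cubes in (b), and any cell containing the point contains one of them. So (1) and (2) hold with $D=2c\rho N$. By (a), $|\mathcal L|/D\ge n/(4c)$.

It remains to bound a non-overlapping family of links. Assign to each $p\in P$ a selected cell with centre $p$, and to each $q\in K$ a grid containing $q$. Consider a link from $p$ to $q$, and let $t$ and $t'$ be the corresponding shapes.

If $t=t'$, the link contains an orthant of the cell assigned to $p$. The orthants obtained from our family are distinct and form an independent set. By (c), there are at most $6c^2\rho n$ links of this kind.

If $t\ne t'$, define $z$ by $z_i=p_i$ when $t_i\le t_i'$, and $z_i=q_i$ otherwise. Then $z$ is a corner of the link. For fixed $t$ and $t'$, the number of possible points $z$ is at most
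$$\prod_i2s^{\min(t_i,t_i')}\le cn/s.$$
At most $c$ non-overlapping boxes share a corner. So there are at most $c^2N^2n/s$ links of this kind, which is less than $c^2\rho n$ for large $k$.

Thus $\alpha(P,K)\le7c^2\rho n=n/(4cR)$, giving (3). ∎

### 4.2 The counterexample

**Theorem 4.2.** For every $d\ge3$, there is a gauge integrable $f\colon[0,1]^d\to\mathbb R$ with no major function. It is $C^\infty$ outside a compact set of Hausdorff dimension zero.

*Proof.* We construct finite families $\mathcal C_\ell$ of cubes, starting from $\mathcal C_0=\{Q\}$. On each coordinate axis, the projections of the members of $\mathcal C_\ell$ will be pairwise disjoint.

Given $\mathcal C_\ell$, apply Proposition 4.1 with $R_\ell=2^\ell|\mathcal C_\ell|$. This gives $P$, $K$, $\mathcal L_\ell$, $D_\ell$ and $\alpha_\ell=\alpha(P,K)$. Put $h_\ell=1/(R_\ell\alpha_\ell)$, so that
$$h_\ell|\mathcal L_\ell|\ge D_\ell.\tag{4.1}$$

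Place a scaled copy of the configuration in the interior of each $C\in\mathcal C_\ell$. Choose $\eta>0$ so that the $\eta$-neighbourhoods of its points lie in the interior of $C$. Also require $4\eta$ to be less than every nonzero difference between their coordinates.

A *near-link* in $C$ is a box obtained from a link by moving its two defining corners by less than $\eta$. Near-links arising from equal or overlapping links still overlap. Conversely, if some near-links have a common point, then on each axis the sides of their links meet pairwise, so the links have a common point. Hence:

- a non-overlapping family of near-links in $C$ has at most $\alpha_\ell$ members;
- if each member of $\mathcal L_\ell$ is replaced by a near-link, no point lies in more than $D_\ell$ of them.

For each $p$ in the copy of $P$, choose a smooth *bump of level $\ell$*. It is supported within distance less than $\eta$ of $p$, takes values in $[0,h_\ell]$, and equals $h_\ell$ at $p$.

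For each $q$ in the copy of $K$, choose a cube within distance less than $\eta$ of $q$. These cubes, over all $C$, form $\mathcal C_{\ell+1}$. We choose them with pairwise disjoint projections on each axis, and so small that the sum of $(\operatorname{diam}C')^{1/(\ell+1)}$ over $C'\in\mathcal C_{\ell+1}$ is at most $2^{-\ell}$.

Let $E=\bigcap_\ell\bigcup\mathcal C_\ell$, a compact set of Hausdorff dimension zero. Let $G$ be *minus* the sum of all the bumps. Their supports are pairwise disjoint and miss $E$, and $G$ is smooth off $E$. Define $F=\Delta G$, and
$$f=\partial_1\cdots\partial_dG\ \text{ off }E,\qquad f=0\ \text{ on }E.$$

No point of $E$ shares a coordinate with a point in the support of a bump. For a bump placed in $C$ and a point of $E\cap C$, this follows from the choice of $\eta$. For a point outside $C$, it follows from the disjointness of the projections.

Consequently, if a box $I$ has a corner in $E$ and opposite corner $y$, then $G$ vanishes at every corner other than $y$. So
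$$|F(I)|=|G(y)|,\quad\text{and }F(I)=G(y)\text{ if }y\text{ is the upper corner.}\tag{4.2}$$

**Claim 4.2.1.** The function $f$ is gauge integrable, and its integral over each box $I$ is $F(I)$.

*Proof of Claim 4.2.1.* Fix $\varepsilon>0$ and $\ell_0$. For $x\notin E$, choose $\delta(x)$ so that fine boxes tagged at $x$ miss $E$, and $f$ varies by at most $\varepsilon$ on them. On such a box $F(I)=\int_If$, so these boxes contribute total error at most $\varepsilon$ to any packing.

For $x\in E$, choose $\delta(x)$ less than the distance from $E$ to the supports of the bumps of level below $\ell_0$. Consider a $\delta$-fine packing with tags in $E$. Splitting each box at its tag, we may assume that every tag is a corner. By (4.2), a box contributes only if its opposite corner lies in a bump of some level $\ell\ge\ell_0$, and then it contributes at most $h_\ell$.

Fix $C\in\mathcal C_\ell$, and count the boxes whose opposite corner lies in a level $\ell$ bump in $C$. Those with tag in $C$ are near-links, so there are at most $\alpha_\ell$ of them. If the tag is outside $C$, then each of its coordinates is outside the corresponding side of $C$. The box then contains a corner of $C$ in its interior, so there are at most $2^d$ such boxes.

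The total error is therefore at most
$$\sum_{\ell\ge\ell_0}|\mathcal C_\ell|(\alpha_\ell+2^d)h_\ell\ \le\ (1+2^d)\,2^{1-\ell_0}.$$
Since $\varepsilon$ and $\ell_0$ were arbitrary, the claim follows. ∎

Suppose now that $M$ is a major function of $f$. Then $M\ge F$, so $\omega(I)=M(I)-F(I)+|I|$ is additive and nonnegative. Let $E_j$ be the set of $x\in E$ such that $M(I)\ge-|I|$ whenever $x\in I$ and $\operatorname{diam}I<1/j$. These sets cover $E$. By the Baire category theorem, some $E_j$ is dense in $E\cap C_0$, for one of our cubes $C_0$.

Take $\ell$ large, and let $C\in\mathcal C_\ell$ lie inside $C_0$, with diameter less than $1/j$. For each link of the copy of $\mathcal L_\ell$ in $C$, move its lower corner $q$ to a point of $E_j$ in the cube chosen for $q$. By (4.2), the resulting near-link $I$ has $F(I)=-h_\ell$. Hence $\omega(I)\ge h_\ell$.

No point lies in more than $D_\ell$ of these near-links. Subdividing them by a common grid, we obtain
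$$D_\ell\,\omega(C)\ \ge\ \sum_I\omega(I)\ \ge\ h_\ell|\mathcal L_\ell|.$$
By (4.1), $\omega(C)\ge1$. But the number of members of $\mathcal C_\ell$ inside $C_0$ tends to infinity, while $\omega(C_0)$ is finite. This is a contradiction. ∎

## 5 $\mathsf{GP}_1$ and $\mathsf{GP}_2$ are equivalent to $\mathsf{ATR}_0$

### 5.1 The integrals in second-order arithmetic

We work over $\mathsf{ACA}_0$, and code Baire functions by iterated pointwise limits, as in [Bar20, BDG22]. Their values then exist, and inequalities between values are arithmetical. An additive function is coded by a function $G$ of which it is the mixed difference. As is usual in reverse mathematics, limits come with witnessing sequences.

**Definition 5.1.** We say that $f$ has *gauge integral* $a$ if there is a sequence $(\delta_k)$ in which $\delta_k$ is a gauge for $2^{-k}$, with respect to $a$. We say it has *Perron integral* $a$ if there are sequences of major and minor functions whose values on $Q$ converge to $a$. In this section, $\mathsf{GP}_d$ refers to these definitions, with all functions of Baire class 2.

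Our proofs work equally well with any fixed Baire class $n\ge2$. We use the following facts from [Sim09].

- $\mathsf{ATR}_0$ proves $\Sigma^1_1$ choice (Theorem V.8.3).
- Over $\mathsf{ACA}_0$, the system $\mathsf{ATR}_0$ is equivalent to the following (Theorem V.5.2): if each tree $T_n\subseteq\mathbb N^{<\mathbb N}$ in a sequence has at most one path, then $\{n:T_n\text{ has a path}\}$ exists.
- $\mathsf{ACA}_0$ proves König's lemma (Theorem III.7.2), and the basic facts about $\Sigma^1_1$ normal forms and Kleene–Brouwer orderings (§V.1).

Theorem 3.1 is a statement of finite combinatorics, and its elementary proof is available in $\mathsf{ACA}_0$. For $d=1$ we need only the corresponding fact about intervals, which is the classical perfection of interval graphs.

### 5.2 $\mathsf{ATR}_0$ proves $\mathsf{GP}_1$ and $\mathsf{GP}_2$

Both Cousin's lemma and the compactness step of Lemma 3.2 are instances of one principle. A version is proved in [BDG22] using extra induction. We need it in $\mathsf{ATR}_0$ alone, so we include a proof.

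**Lemma 5.2 ($\mathsf{ATR}_0$).** Let $\varphi(\sigma)$ be $\Sigma^1_1$, and suppose every $X\in2^{\mathbb N}$ has an initial segment satisfying $\varphi$. Then there is a finite set of strings satisfying $\varphi$, such that every $X$ extends one of them.

*Proof.* Choose nonempty trees $T_\sigma$ so that $T_\sigma$ has a path if and only if some initial segment of $\sigma$ satisfies $\varphi$. If for some $n$ every $T_\sigma$ with $|\sigma|=n$ has a path, then $\Sigma^1_1$ choice gives the required set. Suppose there is no such $n$.

Let $S_n$ be the tree of tuples $(t_\sigma)_{|\sigma|=n}$, where the $t_\sigma\in T_\sigma$ have equal length. Each $S_n$ is well-founded. So the sum of their Kleene–Brouwer orderings is a well-order. By recursion along it, define
$$Y_a=\Big\{(\sigma,t):t\in T_\sigma,\text{ and }(\sigma,t')\in\bigcup_{b<a}Y_b\text{ for every child }t'\text{ of }t\text{ in }T_\sigma\Big\}.$$

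We claim that if $a=(t_\sigma)\in S_n$, then $(\sigma,t_\sigma)\in Y_a$ for some $\sigma$ of length $n$. Otherwise, take the least counterexample $a$. Each $t_\sigma$ has a child $t'_\sigma$ with $(\sigma,t'_\sigma)\notin\bigcup_{b<a}Y_b$. Then $(t'_\sigma)$ is a smaller counterexample, which is impossible.

Thus the set $Z=\{\sigma:\exists a\ (\sigma,\varnothing)\in Y_a\}$ contains strings of every length. If $\sigma\in Z$ then $T_\sigma$ has no path, since a path would yield a descending sequence of stages $a$. The initial segments of members of $Z$ form an infinite binary tree. A path through it has no initial segment satisfying $\varphi$, a contradiction. ∎

**Corollary 5.3 ($\mathsf{ATR}_0$).** Every box has a $\delta$-fine partition, for every Baire 2 gauge $\delta$.

*Proof.* Bisecting along the axes in turn, associate a sub-box $I_\sigma$ to each string $\sigma$. Apply Lemma 5.2 to the formula "some $x\in I_\sigma$ has $\operatorname{diam}I_\sigma<\delta(x)$". Keep the minimal strings obtained, and pick their tags by $\Sigma^1_1$ choice. ∎

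**Theorem 5.4.** $\mathsf{ATR}_0$ proves $\mathsf{GP}_1$ and $\mathsf{GP}_2$.

We follow Lemma 3.2, describing measures by their values on dyadic cubes. We do not insist on continuity here, so a simpler smoothing can replace Section 3.2.

*Proof.* Let $(\delta_k)$ witness that $f$ is gauge integrable. We may assume the sequence is decreasing. By Corollary 5.3 and $\Sigma^1_1$ choice, every box $I$ has a sequence of $\delta_k$-fine partitions. The limit $F(I)$ of their Riemann sums does not depend on the choices, and the proof of Lemma 2.3 goes through. Part (2) of that lemma presents $x\mapsto F([0,x])$ as a uniform limit of continuous functions, at a known rate. So $F$ has a continuous code.

Put $b_k=\Gamma2^{1-k}$. For each $k$ and each closed dyadic cube $C$, take an unknown $u_k(C)\in[0,b_k]$. Impose the following constraints.

- (a) Each $u_k(C)$ is the sum of $u_k$ over the $2^d$ children of $C$.
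- (b) We have $\sum_{C\in\mathcal D}u_k(C)\ge q$ whenever $q$ is rational, $\mathcal D$ is a set of dyadic cubes of one level, and there is a $\delta_k$-fine $(x,I)$ such that $\operatorname{err}(x,I)>q$ and $\mathcal D$ contains every cube of that level meeting $I$.

Each constraint is a closed condition on finitely many unknowns, and the collection of constraints is $\Sigma^1_1$.

Any finitely many constraints can be satisfied. Choose witnesses $(x,I)$ for those of type (b), and obtain finitely supported measures from Lemma 2.3(1) and Theorem 3.1. Then assign each atom to one nested sequence of dyadic cubes containing it.

Let $X\in2^{\mathbb N}$ code the binary digits of all the numbers $u_k(C)/b_k$. Let $\varphi(\sigma)$ say that the digits in $\sigma$ already refute some constraint. If the constraints had no common solution, Lemma 5.2 would give finitely many with no common solution. So a solution exists; fix one.

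For continuous $g\colon Q\to\mathbb R$, define
$$\mu_k(g)=\lim_{n}\sum_{C\text{ of level }n}u_k(C)\,g(\text{centre of }C).$$
The limit exists by (a) and uniform continuity. The functional $\mu_k$ is linear and positive, with $\mu_k(1)\le b_k$. By (b), if $(x,I)$ is $\delta_k$-fine, $g\ge0$, and $g\ge1$ on $I$, then $\mu_k(g)\ge\operatorname{err}(x,I)$.

Let $s_n(t)=\max(-1,\min(1,nt))$, and define continuous functions
$$W_{k,n}(x)=\mu_k\Big(y\mapsto\prod_is_n(x_i-y_i)\Big).$$
Splitting $s_n$ into positive and negative parts writes $W_{k,n}(x)$ as a signed sum of $2^d$ bounded sequences, each monotone in $n$. So $W_k=\lim_nW_{k,n}$ is a Baire 1 function.

For $I=\prod[v_i,w_i]$, the number $\Delta W_{k,n}(I)$ is the value of $\mu_k$ on
$$y\mapsto\prod_i\big(s_n(w_i-y_i)-s_n(v_i-y_i)\big).$$
This function takes values in $[0,2^d]$, and is at least $1$ on $I$ once $n$ is large. Hence $0\le\Delta W_k(Q)\le2^db_k$, and $\Delta W_k(I)\ge\operatorname{err}(x,I)$ for every $\delta_k$-fine $(x,I)$. The functions $F\pm\Delta W_k$ are the required major and minor functions. ∎

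### 5.3 $\mathsf{GP}_1$ and $\mathsf{GP}_2$ prove $\mathsf{ATR}_0$

One could obtain a reversal from Barrett's theorem, because a gauge with no fine partition makes every function vacuously integrable. That would say little about the integral. We instead construct a function with an explicit continuous primitive, whose error is small on all fine packings. Any major and minor functions for it will reveal which of a given sequence of trees have paths.

**Theorem 5.5 ($\mathsf{ACA}_0$).** For $d=1,2$, the statement $\mathsf{GP}_d$ implies $\mathsf{ATR}_0$.

*Proof.* Let $(T_n)$ be trees, each with at most one path. Let $T$ consist of the empty string and the strings $\langle n\rangle^\frown t$ for $t\in T_n$.

We define rational intervals, each having a *type* $t\in T$. The interval $[0,1]$ has empty type. Given $J$ of type $t$, choose disjoint closed rational *blocks* $B_0(J),B_1(J),\dots$ in the interior of the right half of $J$, converging to its right endpoint. If $t^\frown\langle j\rangle\in T$, place $2^{j+1}$ disjoint intervals of that type in $B_j(J)$.

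Thus there are $N_t=\prod_{i<|t|}2^{t(i)+1}$ intervals of type $t$. On the left half of each, erect a symmetric piecewise linear tent of height
$$h_t=2^{-|t|}/N_t.$$
Let $G$ be the sum of the tents. They have disjoint bases, and only finitely many exceed any given height. So $G$ is continuous.

Let $O$ be the open set on which $G$ is locally linear. Put $f=G'$ on $O$ and $f=0$ elsewhere; this is a Baire 1 function. Put $F=\Delta G$.

For a path $x$ through $T$, an *$x$-interval* is an interval whose type is an initial segment of $x$. Let $E_x$ be the set of points lying in $x$-intervals of every level. Both $G$ and $f$ vanish on $E_x$. Every irrational point lies either in $O$ or in some $E_x$.

**Claim 5.5.1.** There is a sequence of Baire 2 gauges $\delta_k$ such that every $\delta_k$-fine packing has total error at most $10\cdot2^{-k}$.

*Proof of Claim 5.5.1.* At the $j$th rational, use continuity of $G$ to choose $\delta_k$ so that fine intervals have error at most $2^{-k-j}$. At an irrational point of $O$, let $\delta_k$ be the distance to the complement of $O$.

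At any other irrational point, let $\delta_k$ be the distance to the complement of $O_k$. Here $O_k$ is the union of the interiors of the intervals whose type $t$ satisfies $|t|=k+t(0)+1$. These functions are positive, and uniformly Baire 2.

Rational tags contribute at most $4\cdot2^{-k}$, since each tags at most two intervals. Irrational tags in $O$ contribute nothing.

Now fix a path $x$, put $r=k+x(0)+1$, and consider the irrational tags in $E_x$. Split each interval at its tag. The error of each piece is $G(v)$, where $v$ is its other endpoint. If $G(v)\ne0$, then for some $i\ge r$ there is an interval $J$ of type $t=x{\upharpoonright}i$ such that $v$ lies in the interior of one of the following:

- the base of the tent of $J$, where $G\le h_t$;
- a block $B_j(J)$ with $j\ne x(i)$, where $G\le2^{-j-2}h_t$.

These bases and blocks miss $E_x$. So each contains at most two of the endpoints $v$. The total error is therefore at most
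$$\sum_{i\ge r}2\cdot N_{x\upharpoonright i}\cdot\tfrac32h_{x\upharpoonright i}=6\cdot2^{-r}.$$
There is at most one path for each value of $x(0)$. Summing over these values gives at most $6\cdot2^{-k}$. ∎

So $f$ is gauge integrable. If $d=2$, regard $f$ and $\delta_k$ as functions of the first coordinate, and use the primitive $I\times I'\mapsto F(I)|I'|$. Slicing a packing at each height shows that Claim 5.5.1 still holds.

By $\mathsf{GP}_d$, there are a major function $M$ and a minor function $m$. We use the following fact: an additive function which is a major function of $0$ on a box is nonnegative on that box. Otherwise its ratio to volume is negative there, and repeated bisection finds a point at which Definition 2.4 fails. This argument is arithmetical. In particular $M-m\ge0$, and so
$$\omega(J)=(M-m)\big(J\times[0,1]^{d-1}\big)+2|J|$$
is a positive additive function of intervals. Write $h(J)=h_t$ when $J$ has type $t$.

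**Claim 5.5.2.** For every path $x$, there are an $x$-interval $J_0$ and $c>0$ such that $\omega(J)\ge c\,h(J)$ for all $x$-intervals $J\subseteq J_0$.

*Proof of Claim 5.5.2.* If not, there are strictly nested $x$-intervals along which $\omega(J)/h(J)\to0$. They converge to a point $u\in E_x$. Let $\bar u=u$ if $d=1$, and $\bar u=(u,0)$ if $d=2$. Since $f(u)=0$, there is $r\in(0,1)$ such that $M(I)\ge-|I|$ and $m(I)\le|I|$ for all boxes $I\ni\bar u$ of diameter at most $r$. Put $B=[0,r]^{d-1}$.

Let $J$ be one of the nested intervals, with $|J|\le r$. Let $[a,b]$ be the middle half of the interval on which its tent rises. There $f$ is constant, with integral $h(J)/2$. By the fact above,
$$\begin{aligned}\tfrac12|B|\,h(J)&\le M([a,b]\times B)\\&=(M-m)([a,u]\times B)+m([a,u]\times B)-M([b,u]\times B)\\&\le\omega(J).\end{aligned}$$
This contradicts $\omega(J)/h(J)\to0$. ∎

Let $\omega_t$ be the sum of $\omega(J)$ over the intervals of type $t$. For rational $c>0$, define the tree
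$$T^c=\{t\in T:\omega_{t\upharpoonright i}\ge c\,2^{-i}\text{ for all }i\le|t|\}.$$
The intervals whose types have a given length are disjoint, so $\sum_{|t|=i}\omega_t\le\omega([0,1])$. Hence every level of $T^c$ is finite.

Let $x$ be a path through $T$, and take $J_0$, of type $t_0$, and $c$ from Claim 5.5.2. If $t_0\preccurlyeq t\prec x$, then $J_0$ contains $N_t/N_{t_0}$ intervals of type $t$. Thus $\omega_t\ge c\,2^{-|t|}/N_{t_0}$. Since every $\omega_t$ is positive, $x$ is a path through $T^{c'}$ for some rational $c'>0$.

By König's lemma, it follows that $T_n$ has a path if and only if some $T^c$ contains infinitely many extensions of $\langle n\rangle$. This condition is arithmetical. So $\{n:T_n\text{ has a path}\}$ exists, and $\mathsf{ATR}_0$ holds. ∎

## 6 Conclusion

Combining the classical theorem for $d=1$ with the results above, we obtain the following.

**Theorem 6.1 (summary of results).**

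1. The gauge integral on $[0,1]^d$ coincides with the classical Perron integral if and only if $d\le2$. This holds whether or not major and minor functions are required to be continuous.
2. For $d=1,2$, the statement $\mathsf{GP}_d$ is equivalent to $\mathsf{ATR}_0$ over $\mathsf{ACA}_0$.

Thus superadditive major functions are necessary from dimension three onwards. In lower dimensions, passing from gauges to major functions has exactly the strength of Cousin's lemma for Baire 2 gauges.

Our planar theorem rests on Theorem 3.1, which allows arbitrary weights. The weights we use come from an additive function, and this extra structure might allow a simpler argument.

**Question 6.2.** Can $\mathsf{GP}_2$ be proved without Theorem 3.1?

Barrett's problem also concerns the definitions of Denjoy and Luzin, which we have not treated.

**Question 6.3.** Does $\mathsf{ATR}_0$ prove that Denjoy's totalisation, and Luzin's definition by generalised absolute continuity, each yield the gauge integral on $[0,1]$?
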